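\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pol}{\mathcal{P}}
\DeclareMathOperator{\arsinh}{arsinh}

\title{A Determinant for the Area of Every\\ Cyclic and Semicyclic Polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized Heron polynomial is the minimal equation linking the area
of a polygon inscribed in a circle to its $n$ side lengths. Maley, Robbins,
and Roskies wrote it down explicitly for $n\le 8$. We do so for every $n$,
as the characteristic polynomial of an explicit matrix whose entries are
integer polynomials in the side lengths. The formula requires no
elimination and has no extraneous factor. The same construction gives the
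area polynomials of all semicyclic polygons and shows that they factor for
every even $n$, which answers a question of those authors. We also prove
that the equation for the squared area of a cyclic polygon has the full
symmetric group as its Galois group.
\end{abstract}

\section{Introduction}\label{s:intro}

The sides of a triangle determine its area $K$ through Heron's formula.
Brahmagupta's formula does the same for a convex quadrilateral that is
\emph{cyclic}, meaning that its vertices lie on a circle. If $\sigma_k$
denotes the $k$th elementary symmetric function of the squared side lengths
$a_j^2$, both formulas read
\begin{equation}\label{e:brahma}
16K^2=4\sigma_2-\sigma_1^2+8a_1a_2a_3a_4,
\end{equation}
with $a_4=0$ for a triangle. Robbins \cite{robbins} asked for the
corresponding equation for $n$ sides, allowing self-intersections and
counting area with sign. Put
$$\Delta'_n=\frac n2\binom{n-1}{\lfloor (n-1)/2\rfloor},\qquad
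\Delta_n=\Delta'_n-2^{n-2},\qquad \sqrt{\sigma_n}=a_1\cdots a_n.$$
The general shape of the answer is known from
\cite{robbins,varfolomeev,connelly,fedorchuk-pak,mrr}.

\begin{theorem}\label{t:known}
For $n\ge3$, exactly one irreducible integer polynomial $\alpha_n$, monic in
its first variable, satisfies $\alpha_n(16K^2,a_1^2,\ldots,a_n^2)=0$ for all
cyclic $n$-gons. Its degree in that variable is $\Delta_n$. For even $n$ it
is a product $\beta_n\beta_n^*$ of two monic factors, which are exchanged by
changing the sign of $\sqrt{\sigma_n}$.
\end{theorem}

Finding these \emph{generalized Heron polynomials} has been harder. Robbins
expressed $\alpha_5$ and $\beta_6$ as discriminants of cubics. Maley,
Robbins, and Roskies \cite{mrr} reduced the general case to an elimination
problem about binary forms with many double roots. They solved it for
$\alpha_7$ and $\beta_8$, obtaining a quotient of resultants. Pak's survey
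\cite{pak} records the case $n\ge9$ as open, and doubts that a concise
general formula exists. Svrtan \cite{svrtan} and Moritsugu
\cite{moritsugu1,moritsugu2} have since studied further equations for
heptagons and octagons, such as the one for the circumradius. Dulio and
Laeng \cite{dulio-laeng} have an area formula for all convex cyclic
polygons, but its inputs are the segments cut off by the incircles of a
triangulation, not the side lengths. We know of no earlier closed formula
for $\alpha_n$ with $n\ge9$.

Our starting point is that (\ref{e:brahma}) says that $\pm4iK$ are the
eigenvalues of
\begin{equation}\label{e:two}
\begin{pmatrix}-\sigma_1&2\\-2\sigma_2-4a_1a_2a_3a_4&\sigma_1\end{pmatrix}.
\end{equation}
Here is the matrix that plays this role for any $n\ge3$. Let
$m=\lfloor(n-1)/2\rfloor$, and put $a_{2m+2}=0$ if $n$ is odd. For
$I\subseteq\{1,\ldots,2m+2\}$, write $I^c$ for the complement and
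$a_I=\prod_{j\in I}a_j$. On vectors $f=(f_I)$ indexed by these subsets,
define operators
\begin{gather*}
(E_kf)_I=\sum_{J\supseteq I,\ |J\setminus I|=k}a_{J\setminus I}f_J,\qquad
(F_kf)_I=\sum_{J\subseteq I,\ |I\setminus J|=k}a_{I\setminus J}f_J,\\
(Hf)_I=\Bigl(\sum_{j\notin I}a_j^2-\sum_{j\in I}a_j^2\Bigr)f_I.
\end{gather*}
Given a nonzero number $\omega$, put
$$\delta=\omega^2,\qquad D=E_1+F_1,\qquad R_k=E_k-(-1)^k\delta F_k.$$
Consider the following linear equations in vectors $X_k=(X_{k,I})$,
$Y_k=(Y_{k,I})$, and $V=(V_I)$, in which $T$ is a scalar:
\begin{equation}\label{e:system}
\begin{aligned}
TX_0&=-HX_0+2V,\\
TX_k&=-HX_k+2DX_{k-1}&&(k\ge1),\\
TY_k&=HY_k+2DY_{k+1}-2R_kV&&(k\ge1).
\end{aligned}
\end{equation}

For cyclic polygons we take $\omega=\pm1$ and $V=Y_2$, and we call the
following components \emph{basic}:
\begin{equation}\label{e:basic}
\begin{aligned}
X_{k,I}&\quad\text{with $k\ge0$ and $k+|I|\in\{m-1,m-3,\ldots\}$},\\
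Y_{k,I}&\quad\text{with $k\ge2$ and $k+|I|\in\{m+1,m-1,\ldots\}$}.
\end{aligned}
\end{equation}
Keep the equations of (\ref{e:system}) that have a basic component on the
left. The only other components that appear on their right are the
$Y_{k,I}$ with $k\ge2$ and $k+|I|=m+3$, and for these we substitute
\begin{equation}\label{e:close}
Y_{k,I}=\sum_{p\ge0}(-1)^p\left[(-1)^k\delta\,(F_{p+k}X_p)_I
-\omega\binom{p+k-1}{p}(F_{p+k}X_p)_{I^c}\right].
\end{equation}
The result has the form $T\mathbf x=M_\omega\mathbf x$, where $\mathbf x$
lists the basic components. This defines a square matrix $M_\omega$ over
$\Z[a_1,\ldots,a_n]$. From now on we display only the first argument of the
area polynomials.

\begin{theorem}\label{t:cyclic}
Let $n\ge3$. The matrices $M_1$ and $M_{-1}$ have order $2\Delta_{2m+1}$.
If $n$ is odd, then
$$\alpha_n(-T^2)=\pm\det(T-M_1)=\pm\det(T-M_{-1}).$$
If $n$ is even, then $\det(T-M_1)$ and $\det(T-M_{-1})$ are, up to sign and
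order, $\beta_n(-T^2)$ and $\beta_n^*(-T^2)$. In both cases a convex cyclic
$n$-gon satisfies $\det(4iK-M_{-1})=0$.
\end{theorem}

The orders are $2$, $14$, $76$, $374$, $1748$, \dots\ for $m=1,2,3,4,5,\dots$.
The characteristic polynomials are irreducible, so no smaller matrix over
$\C(a_1,\ldots,a_n)$ has $4iK$ as an eigenvalue.

An $(n+1)$-gon is \emph{semicyclic} if it is cyclic and one side is a
diameter. The paper \cite{mrr} introduces the minimal monic polynomial
$\alpha'_n$ relating $16K^2$ to the squares of the other $n$ sides. It shows
that the degree in $16K^2$ is $\Delta'_n$ and finds formulas for $n\le6$.
Its authors observe that $\alpha'_4$ and $\alpha'_6$ factor once
$K\sqrt{\sigma_n}$ is adjoined, and leave open whether this persists. A
small change in the construction, described in \S\ref{s:formulas}, defines
$M_\omega$ when $\delta\ne1$ and settles both matters.

\begin{theorem}\label{t:semi}
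Let $n\ge3$. The matrices $M_{\pm i}$ have order $2\Delta'_{2m+1}$. If $n$ is
odd, then $\alpha'_n(-T^2)=\pm\det(T-M_i)$. If $n$ is even, then
$\alpha'_n(-T^2)=\det(T-M_i)\det(T-M_{-i})$, and this factorization has the
form
$$\alpha'_n(16K^2)=\bigl(A+4K\sqrt{\sigma_n}\,B\bigr)
\bigl(A-4K\sqrt{\sigma_n}\,B\bigr)$$
with $A,B\in\Z[16K^2,\sigma_1,\ldots,\sigma_n]$.
\end{theorem}

Varfolomeev \cite{varfolomeev2} showed that $\alpha_5$ has Galois group
$S_7$, and Pak \cite{pak} asked for the group in general. That the area has
no formula in radicals for $n\ge5$ is proved in \cite{matsumoto}. The
parametrization behind our matrices determines the group completely.

\begin{theorem}\label{t:galois}
For every $m\ge1$, the Galois group of each of $\alpha_{2m+1}$,
$\beta_{2m+2}$, and $\beta^*_{2m+2}$, as a polynomial in $16K^2$ over the
field of complex rational functions of the sides, is the symmetric group on
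$\Delta_{2m+1}$ letters.
\end{theorem}

In \S\ref{s:identity} and \S\ref{s:formulas} we show that every polygon
gives an eigenvector of $M_\omega$. In \S\ref{s:degree} we show that complex
polygons account for all the eigenvalues, which proves
Theorems~\ref{t:cyclic} and~\ref{t:semi}. Theorem~\ref{t:galois} is proved
in \S\ref{s:galois}, and \S\ref{s:special} works out examples.

\section{The Intertwining Identity}\label{s:identity}

Take a cyclic $n$-gon or a semicyclic $(n+1)$-gon of circumradius $r$. Let
$2\theta_j\in(0,2\pi)$ be the counterclockwise angle, seen from the center,
from the start of side $j$ to its end. Then $a_j=2r\sin\theta_j$ and
$K=\frac12r^2\sum_{j=1}^n\sin2\theta_j$. With $t=i/r$,
$\zeta_j=e^{i\theta_j}$, and $S=-4iK$, these equations become
\begin{equation}\label{e:param}
a_j=\frac{\zeta_j-\zeta_j^{-1}}{t},\qquad
S=\sum_j\frac{\zeta_j^2-\zeta_j^{-2}}{t^2}
=\sum_j\frac{a_j(\zeta_j+\zeta_j^{-1})}{t}.
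\end{equation}
The $\zeta_j$ are square roots of the vertex quotients used in
\cite{robbins,mrr}. Their product is $\pm1$ for a cyclic polygon and $\pm i$
for a semicyclic one. It is $-1$ for a convex cyclic polygon traversed
counterclockwise.

For any $\omega\in\C^*$ we therefore define the space of complex polygons
$$\Pol_\omega=\{(t,\zeta_1,\ldots,\zeta_n)\in(\C^*)^{n+1}:
\zeta_1\cdots\zeta_n=\omega\}.$$
It is smooth and irreducible of dimension $n$. Equations (\ref{e:param})
define a function $S$ on it and a map
$\pi=(a_1,\ldots,a_n):\Pol_\omega\to\C^n$. In this section and the next we
append $\zeta_{2m+2}=1$ when $n$ is odd. This agrees with $a_{2m+2}=0$ and
changes neither $S$ nor $\omega$.

Fix a point of $\Pol_\omega$, and let $u$ be the vector with components
$u_I=\prod_{j\in I}\zeta_j$. For an indeterminate $z$ let
$R(z)=\sum_{l\ge0}R_lz^l$, a finite sum.

\begin{theorem}[Intertwining Identity]\label{t:identity}
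We have
\begin{equation}\label{e:inter}
R(z)\,(-H+2D/z)=(H+2D/z)\,R(z).
\end{equation}
Moreover $(-H+2D/t)u=Su$ and $R(t)u=0$.
\end{theorem}

\begin{proof}
Identify the space of vectors $(f_I)$ with $(\C^2)^{\otimes(2m+2)}$, the two
coordinates of the $j$th factor standing for $j\notin I$ and $j\in I$. Then
$u$ is the tensor product of the columns $(1,\zeta_j)^{\mathsf T}$, and
$$R(z)=\bigotimes_jU_j-\delta\bigotimes_jL_j,\qquad
U_j=\begin{pmatrix}1&za_j\\0&1\end{pmatrix},\quad
L_j=\begin{pmatrix}1&0\\-za_j&1\end{pmatrix}.$$
The operator $\pm H+2D/z$ is the sum over $j$ of
$$Q_j^\pm=\begin{pmatrix}\pm a_j^2&2a_j/z\\2a_j/z&\mp a_j^2\end{pmatrix}$$
acting on the $j$th factor. Multiplying $2\times2$ matrices gives
$U_jQ_j^-=Q_j^+U_j$ and $L_jQ_j^-=Q_j^+L_j$, which proves (\ref{e:inter}).

Now put $z=t$ and use $\zeta_j^2=ta_j\zeta_j+1$. The column
$(1,\zeta_j)^{\mathsf T}$ is an eigenvector of $Q_j^-$ with eigenvalue
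$2a_j\zeta_j/t-a_j^2=a_j(\zeta_j+\zeta_j^{-1})/t$, and these eigenvalues sum
to $S$. The matrices $L_j$ and $U_j$ send the same column to
$(1,\zeta_j^{-1})^{\mathsf T}$ and $\zeta_j^2(1,\zeta_j^{-1})^{\mathsf T}$
respectively. Since $\prod\zeta_j^2=\delta$, we get $R(t)u=0$.
\end{proof}

So $S$ is already an eigenvalue of $-H+2D/t$, but this operator involves the
unknown radius. We remove the radius by absorbing its powers into the
eigenvector, as one does when linearizing a polynomial eigenvalue problem.

\begin{corollary}\label{c:system}
The vectors
\begin{equation}\label{e:values}
X_k=t^ku,\qquad Y_k=\sum_{l=0}^{k-1}t^{l-k}R_lu,\qquad V=Du/t
\end{equation}
satisfy \eqref{e:system} with $T=S$, and they satisfy \eqref{e:close} for all
$k\ge1$ and all $I$.
\end{corollary}

\begin{proof}
The equations for $X_k$ restate $Su=(-H+2D/t)u$. With $R_{-1}=0$, the
coefficient of $z^l$ in (\ref{e:inter}) is
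$$-R_lH+2R_{l+1}D=HR_l+2DR_{l+1}\qquad(l\ge-1).$$
Hence
\begin{align*}
SY_k&=\sum_{l=0}^{k-1}t^{l-k}R_l(-H+2D/t)u\\
&=\sum_{l=-1}^{k-1}t^{l-k}(-R_lH+2R_{l+1}D)u-2R_kDu/t\\
&=\sum_{l=-1}^{k-1}t^{l-k}(HR_l+2DR_{l+1})u-2R_kV\\
&=HY_k+2DY_{k+1}-2R_kV.
\end{align*}

For (\ref{e:close}), we first use $R(t)u=0$ to write
\begin{equation}\label{e:tail}
Y_k=-\sum_{l\ge k}t^{l-k}R_lu
=\delta\sum_{p\ge0}(-1)^{p+k}F_{p+k}X_p-\sum_{l\ge k}t^{l-k}E_lu.
\end{equation}
Since $\prod\zeta_j=\omega$ and $\zeta_j^{-1}=\zeta_j-ta_j$, every $J$
satisfies
\begin{equation}\label{e:flip}
u_J=\omega\prod_{j\in J^c}\zeta_j^{-1}
=\omega\sum_{L\subseteq J^c}(-t)^{|J^c\setminus L|}a_{J^c\setminus L}u_L.
\end{equation}
Component $I$ of the last sum in (\ref{e:tail}) is the sum of
$t^{|J\setminus I|-k}a_{J\setminus I}u_J$ over $J\supseteq I$ with
$|J\setminus I|\ge k$. Substitute (\ref{e:flip}), and collect the terms
belonging to a fixed $L\subseteq I^c$ with $|I^c\setminus L|=p+k$. They are
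indexed by the subsets $J^c\setminus L$ of $I^c\setminus L$ with at most $p$
elements, so they add up to
$$\omega\,t^pa_{I^c\setminus L}u_L\sum_{b=0}^p(-1)^b\binom{p+k}{b}
=\omega(-1)^p\binom{p+k-1}{p}a_{I^c\setminus L}X_{p,L}.$$
Summing over $L$ gives (\ref{e:close}).
\end{proof}

\section{Explicit Formulas}\label{s:formulas}

We now define $M_\omega$ for all $\omega\in\C^*$ and check that the system
closes up. If $\delta=1$, the basic components are those in
(\ref{e:basic}). If $\delta\ne1$, we also allow $k=1$ in the second line of
(\ref{e:basic}).

Call $k+|I|$ the \emph{weight} of $X_{k,I}$ or $Y_{k,I}$. Suppose that an
equation of (\ref{e:system}) has a basic component of weight $w$ on its
left. The term $DX_{k-1}$ involves only the weights $w$ and $w-2$, so its
components are basic. The term $DY_{k+1}$ involves the weights $w$ and
$w+2$, so its components are basic or have weight $m+3$. When $k\ge2$ and
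$k+|I|=m+3$, the two terms of (\ref{e:close}) involve components $X_{p,L}$
of weights $m+3-2k$ and $m-1$, and these are basic. Finally, the components
$V_J$ that occur have $|J|\in\{m+1,m-1,\ldots\}$. It remains to express
these $V_J$ in basic components.

If $\delta=1$ we put $V=Y_2$, as in \S\ref{s:intro}. Each required
$Y_{2,J}$ is basic or is given by (\ref{e:close}). If $\delta\ne1$ we put
$V=DW$, where the required components of $W$ are
\begin{equation}\label{e:W}
W_J=\begin{cases}
Y_{1,J}/(1-\delta),&|J|\in\{m,m-2,\ldots\},\\[3pt]
\omega W_{J^c}+\omega\sum_{l\ge1}(-1)^l(F_lX_{l-1})_{J^c},&|J|=m+2.
\end{cases}
\end{equation}
In the second case $|J^c|=m$, and the components $X_{l-1,L}$ that occur have
weight $m-1$.

For every $\omega$, then, the equations with a basic component on the left
take the form $T\mathbf x=M_\omega\mathbf x$. The entries of $M_\omega$ are
polynomials in the $a_j$. Their coefficients lie in $\Z$ if $\omega=\pm1$.
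They lie in $\Z[i]$ if $\omega=\pm i$, because then $1-\delta=2$ and $V$
always appears multiplied by $2$. Put
$$d=\begin{cases}
(2m+1)\binom{2m}{m}-4^m=2\Delta_{2m+1},&\delta=1,\\[3pt]
(2m+1)\binom{2m}{m}=2\Delta'_{2m+1},&\delta\ne1.\end{cases}$$
This number is even, since $m\ge1$.

\begin{proposition}\label{p:eigen}
The matrix $M_\omega$ has order $d$. At every point of $\Pol_\omega$, the
value of $S$ is an eigenvalue of $M_\omega$.
\end{proposition}

\begin{proof}
For $N\in\{2m+1,2m+2\}$, telescoping gives
\begin{equation}\label{e:telescope}
\sum_{s=0}^m(N-2s)\binom Ns
=N\sum_{s=0}^m\left[\binom{N-1}{s}-\binom{N-1}{s-1}\right]=N\binom{N-1}{m}.
\end{equation}
The value for $N=2m+2$ is twice the value $(2m+1)\binom{2m}m$ for $N=2m+1$.

Let $\delta\ne1$. A set of size $s\le m$ indexes
$\lfloor(m+1-s)/2\rfloor$ basic $X$'s and $\lceil(m+1-s)/2\rceil$ basic
$Y$'s, and larger sets index none. So the order is
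$\sum_{s\le m}(m+1-s)\binom{2m+2}{s}=(2m+1)\binom{2m}m$. If $\delta=1$ we
omit the components $Y_{1,I}$, whose number is
$$\binom{2m+2}{m}+\binom{2m+2}{m-2}+\cdots=\sum_{s=0}^m\binom{2m+1}{s}=4^m.$$

Next we check that the vectors (\ref{e:values}) obey our rules for $V$. If
$\delta=1$, then $R_0=0$ and $R_1=D$, so $Y_2=Du/t=V$. If $\delta\ne1$, then
$Y_1=(1-\delta)u/t$, and together with (\ref{e:flip}) this shows that
$W=u/t$ satisfies (\ref{e:W}). By Corollary~\ref{c:system}, the basic
components of (\ref{e:values}) therefore satisfy
$M_\omega\mathbf x=S\mathbf x$. This vector is nonzero because
$X_{m-1,\emptyset}=t^{m-1}$.
\end{proof}

\section{Degree Calculations}\label{s:degree}

We now show that $S$ takes $d$ different values on a generic fiber of $\pi$.
The first step counts the fiber. It uses M\"obius' product for the
circumradius, as in \cite[\S5]{mrr} and \cite{fedorchuk-pak}; we give the
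argument because we need it for arbitrary~$\omega$.

\begin{lemma}\label{l:count}
A generic fiber of $\pi:\Pol_\omega\to\C^n$ has $d$ points if $n$ is odd,
and $2d$ points if $n$ is even.
\end{lemma}

\begin{proof}
Fix generic $a\in\C^n$, and let $\zeta_j^\pm(t)$ be the roots of
$\zeta^2-ta_j\zeta-1$. The product
$$\mu(t)=\prod\bigl(\zeta_1^\pm(t)\cdots\zeta_n^\pm(t)-\omega\bigr)$$
over all $2^n$ choices is symmetric in each pair of roots, so it is a
polynomial in~$t$. By genericity, $a$ is not a critical value of $\pi$ and
is not in the image of any hypersurface $\zeta_j^2=-1$ of $\Pol_\omega$. The
second condition makes the factors of $\mu$ holomorphic near each nonzero
root. The first makes their zeros there simple, since a multiple zero would
give a nonzero tangent vector to $\Pol_\omega$ killed by $d\pi$. The size of
the fiber is therefore the number of nonzero roots of $\mu$, counted with
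multiplicity.

As $t\to\infty$, the two roots $\zeta_j^\pm$ behave like $ta_j$ and
$-1/(ta_j)$. A factor that uses the small root $s$ times grows like
$t^{n-2s}$ if $s<n/2$. Otherwise it has a finite limit, which is nonzero for
generic $a$. By (\ref{e:telescope}), $\deg\mu=n\binom{n-1}{m}$.

Near $t=0$ the roots are $e_j+ta_j/2+O(t^2)$ with $e_j=\pm1$, so the factors
are
$$e_1\cdots e_n\Bigl(1+\frac t2\sum_je_ja_j+O(t^2)\Bigr)-\omega.$$
None vanishes at $0$ if $\delta\ne1$. If $\delta=1$, exactly $2^{n-1}$
vanish there, each to first order. Subtracting this order of vanishing from
$\deg\mu$ gives the lemma.
\end{proof}

The second step shows that the area, as a function of the sides, remembers
the polygon. It rests on a complex form of the familiar fact that
$\partial K/\partial a_j$ is the signed distance from the center to side $j$.

\begin{lemma}\label{l:gradient}
Take holomorphic sections of $\pi:\Pol_\omega\to\C^n$ and
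$\pi:\Pol_{\omega'}\to\C^n$ over the same ball. They give the same function
$S$ if and only if they are equal or differ by
$(t,\zeta)\mapsto(-t,-\zeta)$.
\end{lemma}

\begin{proof}
Write $\zeta_j=e^{\phi_j}$ locally. Then $a_j=2t^{-1}\sinh\phi_j$, and the
$j$th term of $S$ is $S_j=2t^{-2}\sinh2\phi_j$. Differentiating gives
$$dS_j=4t^{-1}\cosh\phi_j\,da_j-4t^{-2}\,d\phi_j.$$
Since $\sum d\phi_j=0$, along any section we have
$\partial S/\partial a_j=2p_j$, where $p_j=(\zeta_j+\zeta_j^{-1})/t$. So $S$
determines $p_j^2-a_j^2=4/t^2$ and $p_j+a_j=2\zeta_j/t$, and hence
determines $(t,\zeta)$ up to a common sign. The converse is clear from
(\ref{e:param}).
\end{proof}

Write $\chi_\omega=\det(T-M_\omega)\in\C[T,a_1,\ldots,a_n]$.

\begin{proposition}\label{p:char}
For generic $a$, the roots of $\chi_\omega$ are simple and are exactly the
values of $S$ on the fiber of $\Pol_\omega$ over $a$. The polynomial
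$\chi_\omega$ is irreducible and generates the ideal of relations among
$S,a_1,\ldots,a_n$ on $\Pol_\omega$. Finally, $\chi_{-\omega}=\chi_\omega$
if and only if $n$ is odd.
\end{proposition}

\begin{proof}
The map $(t,\zeta)\mapsto(-t,-\zeta)$ preserves $\pi$ and $S$ and carries
$\Pol_\omega$ to $\Pol_{(-1)^n\omega}$. By Lemmas~\ref{l:count}
and~\ref{l:gradient}, $S$ takes exactly $d$ values on a generic fiber,
whatever the parity of $n$. Proposition~\ref{p:eigen} says that these are
roots of $\chi_\omega$, which has degree $d$. This proves the first claim,
and the last claim then follows from Lemma~\ref{l:gradient}.

Divide any relation by the monic polynomial $\chi_\omega$. The remainder has
degree less than $d$ in $T$ and has $d$ roots for generic $a$, so it is
zero. Thus $\chi_\omega$ generates the ideal of relations, which is prime
because $\Pol_\omega$ is irreducible.
\end{proof}

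\begin{proof}[Proof of Theorems \ref{t:cyclic} and \ref{t:semi}]
The polynomials $\chi_\omega$ have four symmetries.
\begin{enumerate}
\item[(a)] $\chi_\omega$ is symmetric in the $a_j$.
\item[(b)] Negating one $a_j$ turns $\chi_\omega$ into $\chi_{-\omega}$.
\item[(c)] Negating $T$ turns $\chi_\omega$ into $\chi_{1/\omega}$.
\item[(d)] Conjugating the coefficients turns $\chi_\omega$ into
$\chi_{\bar\omega}$.
\end{enumerate}
The last is clear from the definition of $M_\omega$, and the others follow
from Proposition~\ref{p:char}. For (a) permute the $\zeta_j$, and for (b)
negate one of them. For (c) use the fact that $d$ is even, together with the
reflection
$$\iota(t,\zeta_1,\ldots,\zeta_n)=(-t,\zeta_1^{-1},\ldots,\zeta_n^{-1}),$$
which preserves $\pi$ and negates $S$.

Let $\omega=1$ in the cyclic case and $\omega=i$ in the semicyclic case. Put
$\Psi=\chi_\omega$ for odd $n$, and $\Psi=\chi_\omega\chi_{-\omega}$ for
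even $n$. By (b), (c), and (d), we have
$\Psi=\Psi_0(-T^2,a_1^2,\ldots,a_n^2)$ for an integer polynomial $\Psi_0$
that is monic up to sign in its first variable.

The points of $\Pol_{\pm\omega}$ that come from actual polygons include a
nonempty open part of the locus where $t\in i\mathbb R$ and all
$|\zeta_j|=1$. This locus is totally real of dimension $n$, so those points
are Zariski dense. At each of them $16K^2=-S^2$. By
Proposition~\ref{p:char}, $\Psi$ divides $\alpha_n(-T^2)$ or
$\alpha'_n(-T^2)$, as the case may be. The quotient is again even in each
variable, so $\Psi_0$ divides the irreducible polynomial $\alpha_n$ or
$\alpha'_n$, and hence equals it up to sign. For even $n$ the sign is $+$,
since $\Psi_0$ then has even degree $d$ in its first variable.

For even $n$, unique factorization now identifies the irreducible
polynomials $\chi_{\pm1}$ with $\beta_n(-T^2)$ and $\beta^*_n(-T^2)$, up to
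sign and order. A convex polygon gives a point of $\Pol_{-1}$, and
$\chi_{-1}$ is even in $T$, so $\chi_{-1}$ vanishes at $T=4iK$.

Lastly, for even $n$ consider $\frac12(\chi_i+\chi_{-i})$ and
$\frac1{2i}(\chi_i-\chi_{-i})$. By (a) and (d), both are symmetric in the
$a_j$ and have integer coefficients. By (b) and (c), the first is even and
the second is odd in each of $T,a_1,\ldots,a_n$. Hence
$\chi_{\pm i}=A\pm iT\sqrt{\sigma_n}\,B$ with
$A,B\in\Z[T^2,\sigma_1,\ldots,\sigma_n]$. Setting $T=-4iK$ gives the stated
factorization.
\end{proof}

\section{Galois Groups}\label{s:galois}

We follow the classical strategy of showing that a transitive monodromy
group is generated by transpositions. The main point is to control the
ramification of $\pi$.

\begin{lemma}\label{l:ramify}
Let $n\ge5$ be odd, and let $a^0$ be a general point of an irreducible
hypersurface $Z\subset\C^n$. If $\pi:\Pol_1\to\C^n$ has a critical point $P$
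over $a^0$, then $P$ and $\iota P$ are its only critical points over $a^0$,
and $\pi$ has local degree $2$ at each.
\end{lemma}

\begin{proof}
Since $a^0$ is general, $P$ is a general point of a component $C$ of
$\pi^{-1}(Z)$ that dominates $Z$, and $C$ consists of critical points. With
$\zeta_j=e^{\phi_j}$ we have
$$t\,da_j=(\zeta_j+\zeta_j^{-1})\,d\phi_j-(\zeta_j-\zeta_j^{-1})\,dt/t,
\qquad\sum_j d\phi_j=0.$$
So the critical locus is defined by
$$\sum_j(\zeta_j-\zeta_j^{-1})\prod_{k\ne j}(\zeta_k+\zeta_k^{-1})=0.$$
Put $\tau_j=(\zeta_j^2-1)/(\zeta_j^2+1)$. Where all $\tau_j$ are finite,
this equation reads $\sum\tau_j=0$.

The critical locus contains none of the irreducible hypersurfaces
$\zeta_j=c$ with $c^4=1$. For $c=\pm i$, only one term of the equation
survives, and it is generically nonzero. For $c=\pm1$, let all but one of
the other $\zeta_k$ tend to infinity; then $\sum\tau_k\to n-3\ne0$. Thus at
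$P$ all $\tau_j$ are finite and nonzero, all $a_j$ are nonzero, and
\begin{equation}\label{e:tau}
d\phi_j=\tau_j\Bigl(\frac{da_j}{a_j}+\frac{dt}t\Bigr),\qquad
\tau_j^{-2}=1+\frac4{t^2a_j^2}.
\end{equation}

Summing the first equation over $j$ shows that $\sum\tau_j\,da_j/a_j$
vanishes on the image of $d\pi$, which contains the tangent space of $Z$ at
$a^0$. So $Z$ and $a^0$ determine the vector $\tau$ up to a scalar. If
$P'=(t',\zeta')$ is another critical point over $a^0$, then
$\tau'=\tau/\lambda$ for some $\lambda$, and (\ref{e:tau}) gives
$$1+\frac4{t'^2a_j^2}=\lambda^2+\frac{4\lambda^2}{t^2a_j^2}
\qquad(1\le j\le n).$$
The $a_j^2$ are not all equal at $a^0$, so $\lambda^2=1$ and $t'=\pm t$.
Since $\iota$ negates $\tau$, we may replace $P'$ by $\iota P'$ if necessary
and assume $\tau'=\tau$. Then $\zeta_j'^2=\zeta_j^2$, and the equations
$ta_j\zeta_j=\zeta_j^2-1$ give $P'=\pm P$. As $n$ is odd, $-P\notin\Pol_1$,
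so $P'=P$.

Near $P$, the functions $t,a_1,\ldots,a_n$ are coordinates on
$(\C^*)^{n+1}$, and $\Pol_1$ is a level set of $g=\sum\phi_j$. By
(\ref{e:tau}) and $\tau_j=\tanh\phi_j$,
$$t\partial_tg=\sum\tau_j,\qquad(t\partial_t)^2g=\sum(\tau_j-\tau_j^3).$$
The local degree is therefore $2$ unless $\sum\tau_j^3$ vanishes on $C$.
Suppose that it does. The image of $C$ in $\tau$-space has dimension at
least $n-2$. Its closure is then a component of the $(n-2)$-dimensional cone
$\sum\tau_j=\sum\tau_j^3=0$, and so is itself a cone. On it we have
$\prod(1+\tau_j)=\prod(1-\tau_j)$, because $\prod\zeta_j^2=1$. Hence
$\prod(1+x\tau_j)=\prod(1-x\tau_j)$ for all $x$. Comparing coefficients of
$x^n$ gives $\prod\tau_j=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:galois}]
The case $m=1$ is trivial. By Theorem~\ref{t:cyclic}, setting $a_{2m+2}=0$
turns the monic polynomials $\beta_{2m+2}$ and $\beta^*_{2m+2}$ into the
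separable polynomial $\alpha_{2m+1}$, so their Galois groups contain its
group. We may therefore assume $n=2m+1\ge5$.

By Proposition~\ref{p:char}, the roots of $\alpha_n$ correspond to the pairs
$\{P,\iota P\}$ in a generic fiber of $\pi:\Pol_1\to\C^n$. The Galois group
is the monodromy group on these pairs, and it is transitive because $\Pol_1$
is irreducible. It is generated by the conjugates of the local monodromies
around irreducible hypersurfaces $Z\subset\C^n$. A transitive group
generated by transpositions is the full symmetric group, so it suffices to
show that each local monodromy moves at most two pairs.

Take a small disc transverse to $Z$ at a general point $a^0$. Over the
punctured disc, the points of the fiber are given by Puiseux series. Along
each of them $t$ has a limit $t_0\in\C\cup\{\infty\}$.

Suppose $t_0=0$. Then $\zeta_j=e_j\exp\bigl(e_j\arsinh(ta_j/2)\bigr)$ for
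fixed signs $e_j$, and $\sum e_j\arsinh(ta_j/2)=0$. Dividing by $t/2$ gives
an equation that is holomorphic in $t^2$ and $a$:
$$\sum_je_ja_j-\frac{t^2}{24}\sum_je_ja_j^3+O(t^4)=0.$$
So $Z$ is the hyperplane $\sum e_ja_j=0$, and $\sum e_ja_j^3\ne0$ at its
general point. By the implicit function theorem, $t^2$ is single-valued on
the disc. The signs $e_j$ and the value $t^2$ determine the pair, so the
pair is fixed.

Suppose $t_0=\infty$. Whenever $a_j^0\ne0$, the root $\zeta_j$ equals
$ta_j\lambda_j$ or $-1/(ta_j\lambda_j)$, where $\lambda_j$ is holomorphic in
$(1/t,a_j)$ and equals $1$ at $1/t=0$. The product of an odd number of such
roots tends to $0$ or $\infty$. So $Z$ is a coordinate hyperplane, say
$a_n=0$, and $\zeta_n=(\zeta_1\cdots\zeta_{n-1})^{-1}$ has the order of
$t^{2k}$ for an integer $k$. Since $a_n=(\zeta_n-\zeta_n^{-1})/t$ tends to
$0$, we have $k=0$. Thus $\zeta_n$ is a holomorphic function of
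$(1/t,a_1,\ldots,a_{n-1})$. Its value at $1/t=0$ is
$\pm\prod_{j<n}a_j^{\pm1}$, which differs from $\pm1$ at $a^0$. The implicit
function theorem, applied to $a_n=(\zeta_n-\zeta_n^{-1})/t$, shows that
$1/t$ is single-valued. Again the pair is fixed.

In the remaining case the branch tends to a point of $\Pol_1$ over $a^0$,
and it is fixed unless that point is critical. By Lemma~\ref{l:ramify}, at
most two pairs tend to critical points.
\end{proof}

\section{Specializations}\label{s:special}

The following cases are small enough to follow by hand.

Let $m=1$ and $\omega=\pm1$. The basic components are $X=X_{0,\emptyset}$
and $Y=Y_{2,\emptyset}$. Rule (\ref{e:close}) gives
$Y_{3,I}=-\omega a_{I^c}X$ for $|I|=1$, and
$Y_{2,I}=(a_I-\omega a_{I^c})X$ for $|I|=2$. The system becomes
$$TX=-\sigma_1X+2Y,\qquad
TY=(4\omega a_1a_2a_3a_4-2\sigma_2)X+\sigma_1Y,$$
and $M_{-1}$ is the matrix (\ref{e:two}).

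Next let $n=6$ and $\omega=\pm1$, with all sides of length $1$. The vectors
whose components depend on $I$ only through $|I|$ form an invariant
subspace. In the coordinates $X_{0,\{j\}}$, $X_{1,\emptyset}$,
$Y_{2,\{j\}}$, $Y_{3,\emptyset}$, the matrix $M_\omega$ acts on it by
$$\begin{pmatrix}
-4&0&2&0\\
12&-6&0&0\\
20\omega-60&20-10\omega&4&2\\
60\omega-120&40-32\omega&0&6
\end{pmatrix}.$$
For $\omega=-1$ the characteristic polynomial is $T^2(T^2+108)$, and the
regular hexagon has $16K^2=108$. For $\omega=1$ it is $(T^2+12)(T^2+16)$.
The two factors belong to an equilateral triangle traversed twice and to a
square with one side traversed three times.

Finally let $n=4$ and $\omega=i$, again with unit sides. The corresponding
subspace has dimension $3$, and the characteristic polynomial on it is
$T^3+6iT^2+32T-32i$. At $T=-4iK$ this equals $32i(2K+1)(K^2-2K-1)$. The root
$K=1+\sqrt2$ is the area of half a regular octagon.

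\section{Conclusions}

Solving polynomial equations by finding the eigenvalues of a multiplication
operator is a standard method \cite[Ch.~2]{clo}, but the matrix usually has
to be computed separately for each system. For cyclic polygons it can be
written down for all $n$ at once. The operators $E_1$, $F_1$, and $H$ that
make this possible are weighted versions of the usual $\mathfrak{sl}_2$
operators on the subsets of a finite set \cite{proctor}.

Proposition~\ref{p:char} holds for every $\omega$, so it also gives the area
equation for a chain of chords subtending any prescribed central angle and
closed up by two radii. Taking $\delta$ to be a root of unity covers the
rotationally symmetric cyclic polygons whose study is proposed in
\cite{pak}.

The entries of $M_\omega$ involve the individual sides, whereas the formulas
of \cite{robbins,mrr} use only the $\sigma_k$ and $\sqrt{\sigma_n}$. We have
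not found an equally simple matrix in those variables, nor one of order
$\Delta_{2m+1}$ that has $16K^2$ itself as an eigenvalue.

\begin{thebibliography}{99}

\bibitem{connelly} R. Connelly, Comments on generalized Heron polynomials
and Robbins' conjectures, \emph{Discrete Math.} 309 (2009), 4192--4196.

\bibitem{clo} D. Cox, J. Little, and D. O'Shea, \emph{Using Algebraic
Geometry}, Springer, 1998.

\bibitem{dulio-laeng} P. Dulio and E. Laeng, Generalization of Heron's and
Brahmagupta's equalities to any cyclic polygon, \emph{Aequationes Math.} 95
(2021), 941--952.

\bibitem{fedorchuk-pak} M. Fedorchuk and I. Pak, Rigidity and polynomial
invariants of convex polytopes, \emph{Duke Math. J.} 129 (2005), 371--404.

\bibitem{mrr} F. M. Maley, D. P. Robbins, and J. Roskies, On the areas of
cyclic and semicyclic polygons, \emph{Adv. in Appl. Math.} 34 (2005),
669--689; arXiv:math/0407300.

\bibitem{matsumoto} Y. Matsumoto, Y. Matsutani, M. Oda, T. Sakai, and
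T. Shibuya, On the area of a polygon inscribed in a circle,
\emph{Enseign. Math.} 53 (2007), 127--153.

\bibitem{moritsugu1} S. Moritsugu, Results of the computations for the
circumradius formula for cyclic octagons, \emph{RIMS K\^oky\^uroku} 2138.

\bibitem{moritsugu2} S. Moritsugu, Applying symmetry expressions on the
complex plane to the problems of cyclic polygons, \emph{RIMS K\^oky\^uroku}
2280.

\bibitem{pak} I. Pak, The area of cyclic polygons: recent progress on
Robbins' conjectures, \emph{Adv. in Appl. Math.} 34 (2005), 690--696.

\bibitem{proctor} R. A. Proctor, Representations of
$\mathfrak{sl}(2,\mathbb C)$ on posets and the Sperner property,
\emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 275--280.

\bibitem{robbins} D. P. Robbins, Areas of polygons inscribed in a circle,
\emph{Discrete Comput. Geom.} 12 (1994), 223--236.

\bibitem{svrtan} D. Svrtan, Intrinsic geometry of cyclic heptagons and
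octagons, conference abstract, CROSBI ID 549722.

\bibitem{varfolomeev} V. V. Varfolomeev, Inscribed polygons and Heron
polynomials, \emph{Sb. Math.} 194 (2003), 311--331.

\bibitem{varfolomeev2} V. V. Varfolomeev, Galois groups of the
Heron--Sabitov polynomials for inscribed pentagons, \emph{Sb. Math.} 195
(2004), 149--162.

\end{thebibliography}

\end{document}
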